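\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\av}[1]{\langle #1\rangle}
\let\la=\lambda
\let\ga=\gamma
\let\e=\varepsilon

\begin{document}

\title[Sparse domination for the parabolic $p$-Laplacian]
{Sparse domination and exponential integrability for the parabolic $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
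We prove a pointwise sparse bound for the gradient of a weak solution of
$\partial_tu-\dv(|\nabla u|^{p-2}\nabla u)=-\dv F$ in the range $p>\frac{2n}{n+2}$.
The bound involves only the spatial oscillation of $F$, on space-time boxes whose
shapes are selected by the solution. It settles the endpoint integrability problem for
this system: if $F$ is bounded, or belongs to $\BMO$ in space uniformly in time, then
$|\nabla u|^{p-1}$ is locally exponentially integrable. It also shows that the constant
in the $L^q$-estimate of Acerbi and Mingione grows linearly in $q$. Both conclusions are sharp.
\end{abstract}

\maketitle

\section{Introduction}
Nonlinear Calder\'on--Zygmund theory asks how much of the integrability of a datum $F$ is
inherited by the gradient of a solution. Its model evolutionary problem is the parabolic
$p$-Laplace system
\begin{equation}\label{eq}
\partial_tu-\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)=-\dv F,\qquad p>\tfrac{2n}{n+2},
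\end{equation}
for which the natural quantity to compare with $F$ is $|\nabla u|^{p-1}$.

For stationary solutions the picture is well understood. Iwaniec \cite{Iw83} and
DiBenedetto--Manfredi \cite{DM93} proved that
\begin{equation}\label{CZ}
F\in L^q_{\loc}\quad\Longrightarrow\quad|\nabla u|^{p-1}\in L^q_{\loc},\qquad p'\le q<\infty.
\end{equation}
At the endpoint $q=\infty$, Diening, Kaplick\'y and Schwarzacher \cite{DKS12} showed that
$F\in\BMO$ implies $|\nabla u|^{p-2}\nabla u\in\BMO$. By the John--Nirenberg inequality,
$|\nabla u|^{p-1}$ is then exponentially integrable. Both facts were later deduced from a
single pointwise estimate for sharp maximal functions by Breit, Cianchi, Diening, Kuusi and
Schwarzacher \cite{BCDKS18}.

The evolutionary problem is harder, because for $p\neq2$ it has no preferred geometry. Where
$|\nabla u|$ has size $\la$, one has to work on DiBenedetto's intrinsic cylinders \cite{Di93},
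of width $\ell$ and duration $\la^{2-p}\ell^2$. Kinnunen and Lewis \cite{KL00} used these
cylinders to prove \eqref{CZ} for $q$ close to $p'$, and Acerbi and Mingione \cite{AM07}
reached every finite $q$. Their theorem has been extended to the boundary \cite{Bo14}, to
weighted spaces \cite{BR17}, and recently to data in non-divergence form \cite{ABDM26}.
The argument of \cite{AM07} compares two level sets of the gradient at a time. It requires a
small parameter to beat a factor of the form $C^q$, and for this reason it does not reach the
endpoint.

The endpoint was taken up by Schwarzacher \cite{Sc14}, who identified $L^\infty_t\BMO_x$ as
the natural class of data. By means of oscillation estimates on intrinsic cylinders he proved
that, for $p\ge2$, such data give solutions which belong to the Zygmund class in space. This is a
smoothness statement, and it does not bound the distribution function of $\nabla u$. To our
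knowledge, it has remained open for every $p\ne2$ whether $|\nabla u|^{p-1}$ is exponentially
integrable, even when $F$ is bounded.

We answer this question affirmatively, in the degenerate as well as in the singular case.
Namely, we prove in Theorem \ref{thm:exp} that
\begin{equation}\label{introexp}
\exp\Bigl(\frac{c\,|\nabla u|^{p-1}}{\|F\|_{L^\infty_t\BMO_x}}\Bigr)\in L^1_{\loc},
\qquad c=c(n,N,p)>0.
\end{equation}
We also show in Theorem \ref{thm:Lq} that the constant in \eqref{CZ} is $O(q)$ as $q\to\infty$,
just as for a singular integral. Neither the power $p-1$ in \eqref{introexp} nor this order of
growth can be improved.

\bigskip

Both results come from one pointwise inequality, Theorem \ref{thm:main}. On a space-time box $Q$
it reads
\begin{equation}\label{introsparse}
|\nabla u|^{p-1}\lesssim\la_Q^{p-1}+\sum_{P\in\mc F}\ga(P)\chi_P.
\end{equation}
Here $\la_Q$ is determined by the natural energy on $3Q$, the number $\ga(P)$ is the spatial
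oscillation of $F$ on $3P$, and $\mc F$ is a sparse family of boxes. Sparse bounds for
gradients were obtained by Saari, Wang and Wei \cite{SWW24} for uniformly elliptic equations.
For parabolic equations of $p$-Laplace type with data in non-divergence form, Kuusi and Mingione
\cite{KM14} proved pointwise bounds by intrinsic potentials. A potential is a sum over all scales,
and the corresponding sum of oscillations diverges for a general bounded $F$. In
\eqref{introsparse} the number of terms at a point has exponential tails.

Let us indicate how the family $\mc F$ is found. Each box carries a height $\la$, which fixes
its shape, and we keep the height constant for as long as possible. Along a chain of stopping
boxes of height $\la$, the gradient stays below a fixed multiple of $\la$ until the oscillations
of $F$ have added up to $c\la^{p-1}$. When this happens, we raise the height and cut the
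current boxes into boxes of the new shape. Thus every increase of the height is paid for by
terms of the sparse sum, and the family remains nested although the geometry changes.

Several ingredients are borrowed. The stopping time scheme, with sparse families arranged in
generations and applied to functions that depend on the box rather than to an operator, follows
Lerner, Lorist and Ombrosi \cite{LLO22}; see also \cite{Le16}. The comparison with the
homogeneous system on intrinsic cylinders is as in \cite{AM07}. The additional comparison with a
linear system in the non-degenerate regime is used in the stationary case in \cite{BCDKS18}.
Summing excess estimates from the last scale at which the gradient was small is an exit time
argument of the kind used in \cite{KM14}.

\bigskip

Section \ref{sec:def} fixes the terminology, and Section \ref{sec:main} contains the proof of
\eqref{introsparse}. In Section \ref{sec:Lq} we recover the Acerbi--Mingione theorem, with the
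optimal growth of the constant. Section \ref{sec:exp} treats the endpoint and gives an example
which shows sharpness. In Section \ref{sec:mixed} we deduce estimates with different exponents
in space and time.

\bigskip

By $X\lesssim Y$ we mean that $X\le CY$, where $C$ depends only on $n$, $N$ and $p$. Further
dependences are indicated by subscripts.

\section{Main definitions}\label{sec:def}
\subsection{Weak solutions}
We fix $n\ge2$, $N\ge1$ and $p>\frac{2n}{n+2}$, and we set
$$
\kappa:=\min\bigl\{2,\,p-\tfrac n2(2-p)\bigr\},\qquad m:=\max\{1,p-1\},\qquad s:=\min\{p,p'\}.
$$
Note that $\kappa>0$ and $ms=p$. For $\xi\in\R^{N\times n}$ put $A(\xi):=|\xi|^{p-2}\xi$.
The symbols $\nabla$ and $\dv$ refer to the space variables, and
$\av{g}_{q,E}:=\bigl(\frac1{|E|}\int_E|g|^q\bigr)^{1/q}$.

Let $U\subset\R^n\times\R$ be open and let $F\in L^{p'}_{\loc}(U;\R^{N\times n})$. A function
$u\colon U\to\R^N$ is a \emph{weak solution} of \eqref{eq} if it satisfies \eqref{eq} in the
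sense of distributions and belongs to $C(I;L^2(J))\cap L^p(I;W^{1,p}(J))$ for every cube $J$ and
interval $I$ with $J\times I\Subset U$. In what follows $u$ always denotes such a solution.

\subsection{Boxes and intrinsic scaling}
A \emph{box} is a product $P=J\times I$ of a half-open cube $J\subset\R^n$, with sides parallel to
the axes, and a half-open bounded interval $I$. We write $\ell(P)$ for the side length of $J$, and $aP$ for
the concentric box all of whose $n+1$ sides are $a$ times as long. Observe that $S\subset P$
implies $3S\subset3P$.

Given $\la>0$, we call $P$ a \emph{$\la$-box} if $|I|=\la^{2-p}\ell(P)^2$. Halving the sides of
$J$ and quartering $I$ splits a $\la$-box into $2^{n+2}$ congruent $\la$-boxes. Let $\mc D(P)$
consist of $P$ and all boxes obtained by iterating this subdivision.

Suppose that $P$ is a $\la$-box with centre $(x_0,t_0)$ and $\ell(P)=\ell$. Then
\begin{equation}\label{scaling}
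\begin{aligned}
\widetilde u(x,t)&:=(\la\ell)^{-1}u(x_0+\ell x,\,t_0+\la^{2-p}\ell^2t),\\
\widetilde F(x,t)&:=\la^{1-p}F(x_0+\ell x,\,t_0+\la^{2-p}\ell^2t)
\end{aligned}
\end{equation}
again satisfy \eqref{eq}. This change of variables divides $\nabla u$ by $\la$ and maps $P$ to the
unit box $P_0:=[-\frac12,\frac12)^{n+1}$.

\subsection{Sparse families}
The following is a version for boxes of the definition in \cite[Section 2.1]{LLO22}.

\begin{definition}\label{def:sparse}
Let $Q$ be a box. A family of boxes $\mc F=\bigcup_{j\ge0}\mc F_j$ is \emph{sparse in $Q$} if
\begin{enumerate}
\item[(i)] $\mc F_0$ is a finite partition of $Q$, and each $\mc F_j$ consists of pairwise
disjoint boxes;
\item[(ii)] each $R\in\mc F_{j+1}$ lies in a box $P\in\mc F_j$, and $\ell(R)\le\frac12\ell(P)$;
\item[(iii)] for $P\in\mc F_j$, the set $E_P:=P\setminus\bigcup_{R\in\mc F_{j+1}}R$ satisfies
$|E_P|\ge\frac12|P|$.
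\end{enumerate}
\end{definition}

The boxes of $\mc F$ need not have the same shape, but any two of them are nested or disjoint.
The union $\Omega_j$ of the boxes of $\mc F_j$ satisfies
\begin{equation}\label{Omega}
|\Omega_j|\le2^{-j}|Q|.
\end{equation}
Hence the sets $E_P$ partition $Q$ up to a null set.

\subsection{Oscillation and energy}
For a box $P=J\times I$ with $3P\Subset U$, define the \emph{spatial oscillation}
$$
\ga(P):=\min_{F_0}\av{F-F_0}_{p',3P},
$$
where $F_0\in L^{p'}(3I;\R^{N\times n})$ is a function of time only. Replacing $F$ by $F-F_0$
does not affect \eqref{eq}. Define also the \emph{relative energy}
$$
e_\la(P):=\la^{-p}\bigl(\av{\nabla u}_{p,3P}^p+\ga(P)^{p'}\bigr).
$$
The next lemma says that the relative energy becomes small if we raise $\la$ and adjust the shape
of the boxes.

\begin{lemma}\label{lem:reshape}
For every $T_0\ge1$ there is a number $T$ with $T_0\le T\lesssim T_0$ and the following property.
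Every $\la$-box $P$ with $3P\Subset U$ can be partitioned into finitely many $T\la$-boxes $S$
such that
$$e_{T\la}(S)\le T^{-\kappa}e_\la(P).$$
\end{lemma}

\begin{proof}
Let $T$ be the least number $T\ge T_0$ for which $T^{|p-2|/2}$ is an integer. If $p\ge2$, cut $I$
into $T^{p-2}$ equal parts. If $p<2$, cut each side of $J$ into $T^{(2-p)/2}$ equal parts. In both
cases we obtain $T^{p-\kappa}$ congruent $T\la$-boxes $S$. Since $3S\subset3P$,
$$
\av{\nabla u}_{p,3S}^p+\ga(S)^{p'}\le T^{p-\kappa}\bigl(\av{\nabla u}_{p,3P}^p+\ga(P)^{p'}\bigr).
$$
It remains to divide by $(T\la)^p$.
\end{proof}

\section{Main results}\label{sec:main}
In Subsections \ref{ss:comp} and \ref{ss:gen} we work on the unit box and assume that
$3P_0\Subset U$. We abbreviate $\ga:=\ga(P_0)$ and let $F_0$ be the corresponding minimiser.

\subsection{Two comparison estimates}\label{ss:comp}
The only deep fact about \eqref{eq} that we need is the interior regularity of the homogeneous
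system, due to DiBenedetto and Friedman. We use it in the following form; see
\cite[Chapter VIII, Section 5 and Chapter IX, Theorem 1.1]{Di93}.

\begin{theorem}[\cite{DF84,DF85}]\label{thm:DF}
For every $L\ge1$ there are $H\ge1$ and $\alpha\in(0,1)$, depending only on $n,N,p,L$, with the
following property. If $v$ is a weak solution of $\partial_tv=\dv A(\nabla v)$ in the interior of
$3P_0$ and $\av{\nabla v}_{p,3P_0}\le L$, then
$$
|\nabla v(z)|\le H,\qquad|\nabla v(z)-\nabla v(z')|\le H|z-z'|^\alpha,\qquad z,z'\in2P_0.
$$
\end{theorem}

The next two lemmas are standard, and we include short proofs.

\begin{lemma}\label{lem:comp}
Let $L\ge 1$, and suppose that $\av{\nabla u}_{p,3P_0}\le L$ and $\ga\le1$. Then there is a weak
solution $v$ of $\partial_tv=\dv A(\nabla v)$ in the interior of $3P_0$ such that
$D:=\av{\nabla u-\nabla v}_{p,3P_0}$ satisfies $D^m\lesssim_L\ga$.
\end{lemma}

\begin{proof}
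By the theory of monotone operators \cite[Chapter 2]{Li69}, there is an energy solution $w$ of
$$
\partial_tw-\dv\bigl(A(\nabla u+\nabla w)-A(\nabla u)\bigr)=\dv(F-F_0)\quad\text{in }3P_0
$$
which vanishes on the parabolic boundary. Then $v:=u+w$ solves the homogeneous system. Test the
equation for $w$ with $w$, and use that
$(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\gtrsim(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$. This gives
$$
\frac1{|3P_0|}\int_{3P_0}(|\nabla u|+|\nabla v|)^{p-2}|\nabla u-\nabla v|^2\lesssim\ga D.
$$
If $p\ge2$, we obtain $D^p\lesssim\ga D$, as required. If $p<2$, H\"older's inequality yields
$D^2\lesssim\ga D(2L+D)^{2-p}$. Since $2-p<1$ and $\ga\le1$, this implies first that
$D\lesssim_L1$, and then that $D\lesssim_L\ga$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $B$ be a symmetric linear map of $\R^{N\times n}$ with eigenvalues in $[\nu,\nu^{-1}]$, where
$\nu>0$. Suppose that $w$ is integrable on $2P_0$, that $\nabla w,G\in L^s(2P_0)$, and that
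$\partial_tw-\dv(B\nabla w)=\dv G$ in the interior of $2P_0$. Then $\nabla w=h+Z$ on $2P_0$, where
$$
\av{Z}_{s,2P_0}\lesssim_\nu\av{G}_{s,2P_0},\qquad
\sup_{\frac32P_0}\bigl(|h|+|\nabla h|+|\partial_th|\bigr)
\lesssim_\nu\av{\nabla w}_{s,2P_0}+\av{G}_{s,2P_0}.
$$
\end{lemma}

\begin{proof}
Extend $G$ by zero. The symbol of $\partial_t-\dv B\nabla$ is $i\tau+b(y)$, where $b(y)$ is a
symmetric $N\times N$ matrix, quadratic in $y\in\R^n$, with $b(y)\ge\nu|y|^2$. Define the $k$th
column of $Z$ by
$$
\widehat{Z_k}(y,\tau):=-y_k\bigl(i\tau+b(y)\bigr)^{-1}\widehat G(y,\tau)\,y .
$$
This multiplier is smooth away from the origin and invariant under $(y,\tau)\mapsto(ry,r^2\tau)$.
By the Marcinkiewicz multiplier theorem it is bounded on $L^s(\R^{n+1})$, which gives the first
estimate. Moreover $(\partial_t-\dv B\nabla)Z_k=\partial_k\dv G$. Hence the columns
$h_k:=\partial_kw-Z_k$ solve the homogeneous linear system in the interior of $2P_0$. The second
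estimate is now the usual interior bound for the derivatives of a solution of a parabolic system
with constant coefficients in terms of its $L^1$-norm.
\end{proof}

\subsection{One generation of boxes}\label{ss:gen}
Call a family $\mc S\subset\mc D(P_0)$ \emph{small} if its boxes are pairwise disjoint,
$\sum_{R\in\mc S}|R|\le\frac12$, and $\ell(R)\le\frac14$ for all $R\in\mc S$. In this case
$3R\subset\frac32P_0$ for all $R\in\mc S$. We write $E(\mc S):=P_0\setminus\bigcup_{R\in\mc S}R$
and denote the centre of $R$ by $z_R$.

\begin{lemma}\label{lem:stop}
There is a $K_0=K_0(n)\ge1$ for which the following holds. Let $K\ge K_0$, and let
$g_i\in L^{q_i}(3P_0)$, $1\le q_i<\infty$, be at most three functions. Then there is a small
family $\mc S$ such that $\diam(3R)\lesssim K^{-1/(n+2)}$ for $R\in\mc S$ and, for every $i$,
\begin{align*}
\av{g_i}_{q_i,3R}&\le2^{n+2}K\av{g_i}_{q_i,3P_0},&&R\in\mc S,\\
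|g_i|&\le K\av{g_i}_{q_i,3P_0}&&\text{a.e. on }E(\mc S).
\end{align*}
\end{lemma}

\begin{proof}
Discard the functions which vanish a.e., and set
$g:=\sum_i|g_i|^{q_i}/\av{g_i}_{q_i,3P_0}^{q_i}$, so that $\av{g}_{1,3P_0}\le3$. Let $\mc S$
consist of the maximal boxes $R\in\mc D(P_0)$ with $\av{g}_{1,3R}>K$. For such a box,
$\ell(R)^{n+2}=|R|<3/K$. By the weak type $(1,1)$ of the parabolic Hardy--Littlewood maximal
operator, $\sum_{R\in\mc S}|R|\le C_n/K$. Thus $\mc S$ is small if $K_0$ is large, and the bound
for the diameters holds. The parent of $R\in\mc S$ was not selected, so
$\av{g}_{1,3R}\le2^{n+2}K$. Finally, $g\le K$ a.e. on $E(\mc S)$ by the Lebesgue differentiation
theorem.
\end{proof}

We use this lemma in two ways. The first requires only an upper bound for the gradient. It
produces boxes on which $\nabla u$ is almost constant. From now on, $H$ denotes the constant of
Theorem \ref{thm:DF} for $L=3$.

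\begin{lemma}\label{lem:coarse}
For every $\e\in(0,1)$ there are $\eta_0\in(0,1)$ and $C_0\ge1$, depending only on $n,N,p,\e$,
with the following property. If $\av{\nabla u}_{p,3P_0}\le2$ and $\ga\le\eta_0$, then there are a
small family $\mc S$ and matrices $\xi_R$ such that $|\nabla u|\le H+1$ a.e. on $E(\mc S)$ and
$$
|\xi_R|\le H,\qquad\av{\nabla u-\xi_R}_{p,3R}\le\e,\qquad\ga(R)\le C_0\ga,\qquad R\in\mc S.
$$
\end{lemma}

\begin{proof}
Take $v$ and $D$ from Lemma \ref{lem:comp}. If $\eta_0$ is small, then $D\le1$, so
Theorem \ref{thm:DF} applies to $v$ with $L=3$. Apply Lemma \ref{lem:stop} to
$\nabla u-\nabla v\in L^p$ and $F-F_0\in L^{p'}$. Here we choose $K$, depending on $\e$, so large
that $H\diam(3R)^\alpha\le\e/2$ for all $R\in\mc S$. Next choose $\eta_0$ so small that
$2^{n+2}KD\le\e/2$. Then all claims hold with $\xi_R:=\nabla v(z_R)$ and $C_0:=2^{n+2}K$.
\end{proof}

Lemma \ref{lem:coarse} may increase the size of the gradient by a fixed factor, so it cannot
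simply be iterated. If $\nabla u$ is close to a matrix $\xi$ which is not small, the system is
almost linear. The increase is then additive, and the distance to the constants contracts.

\begin{lemma}\label{lem:fine}
For every $L\ge1$ there are $\e_1\in(0,1)$ and $C_1\ge1$, depending only on $n,N,p,L$, with the
following property. Suppose that $1\le|\xi|\le L$ and
$$
\av{\nabla u-\xi}_{p,3P_0}\le1,\qquad\Phi:=\av{\nabla u-\xi}_{s,3P_0}\le\e_1,\qquad\ga\le\e_1.
$$
Then there are a small family $\mc S$ and matrices $\xi_R$ such that $|\nabla u|\le L+1$ a.e. on
$E(\mc S)$ and, for all $R\in\mc S$,
\begin{align}
|\xi_R-\xi|&\le C_1(\Phi+\ga),\label{f1}\\
\av{\nabla u-\xi_R}_{s,3R}&\le\tfrac12\Phi+C_1\ga,\label{f2}\\
\av{\nabla u-\xi_R}_{p,3R}&\le1,\label{f3}\\
\ga(R)&\le C_1\ga.\label{f4}
\end{align}
\end{lemma}

\begin{proof}
We will choose, in this order, $K\ge K_0$, $\delta\in(0,\frac14)$ and $\e_1$. The letter $C$
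stands for constants depending only on $n,N,p,L$, while $C_\delta$ may also depend on $\delta$.

Take $v$ and $D$ from Lemma \ref{lem:comp}, so that $D^m\le C\ga$. For small $\e_1$ we have
$D\le1$, and hence Theorem \ref{thm:DF} applies to $v$ with $L+2$ in place of $L$. Averaging over
the part of $2P_0$ within distance $r\in(0,1)$ of a point $z\in2P_0$, we find that
$$
|\nabla v(z)-\xi|\le Cr^\alpha+Cr^{-n-1}(\Phi+D).
$$
Therefore, if $\e_1$ is small enough in terms of $\delta$,
\begin{equation}\label{close}
|\nabla v-\xi|\le\delta\quad\text{on }2P_0.
\end{equation}

Now we linearise. The derivative $B$ of $A$ at $\xi$ is symmetric, with eigenvalues $|\xi|^{p-2}$
and $(p-1)|\xi|^{p-2}$. Put
$$
\mc R:=A(\nabla u)-A(\xi)-B(\nabla u-\xi).
$$
At points where $|\nabla u-\xi|\le2\delta$, Taylor's formula gives
$|\mc R|\le C\delta|\nabla u-\xi|$, because $A$ is smooth away from the origin. At the remaining
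points of $2P_0$, \eqref{close} shows that $|\nabla u-\nabla v|\ge\frac12|\nabla u-\xi|>\delta$,
and so
$$
|\mc R|\le C\bigl(1+|\nabla u-\xi|^m\bigr)\le C_\delta|\nabla u-\nabla v|^m.
$$
Since $ms=p$, it follows that $\av{\mc R}_{s,2P_0}\le C\delta\Phi+C_\delta D^m$. Since $s\le p'$,
the function $G:=\mc R-(F-F_0)$ therefore satisfies
$$
\av{G}_{s,2P_0}\le C\delta\Phi+C_\delta\ga.
$$
The function $w(x,t):=u(x,t)-\xi x$ solves $\partial_tw-\dv(B\nabla w)=\dv G$. By
Lemma \ref{lem:lin}, we can write $\nabla u-\xi=h+Z$ on $2P_0$, with
\begin{equation}\label{hZ}
\av{Z}_{s,2P_0}\le C\delta\Phi+C_\delta\ga,\qquad
\sup_{\frac32P_0}\bigl(|h|+|\nabla h|+|\partial_th|\bigr)\le C\Phi+C_\delta\ga.
\end{equation}

Apply Lemma \ref{lem:stop} to $Z\chi_{2P_0}\in L^s$, $\nabla u-\nabla v\in L^p$ and
$F-F_0\in L^{p'}$, and set $\xi_R:=\xi+h(z_R)$ for $R\in\mc S$. By \eqref{hZ},
$$
\av{\nabla u-\xi_R}_{s,3R}\le CK^{-\frac1{n+2}}(\Phi+C_\delta\ga)+CK(\delta\Phi+C_\delta\ga).
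$$
Fix $K$ so that $CK^{-1/(n+2)}\le\frac14$, and then fix $\delta$ so that $CK\delta\le\frac14$. This
proves \eqref{f2}, with a constant $C_1$ which does not depend on $\e_1$. After enlarging $C_1$,
\eqref{f1} follows from \eqref{hZ} and \eqref{f4} follows from Lemma \ref{lem:stop}.

Finally, by \eqref{close} and \eqref{f1},
$$
\av{\nabla u-\xi_R}_{p,3R}\le2^{n+2}KD+\delta+C_1(\Phi+\ga),
$$
while $|\nabla u|\le L+\delta+KD$ a.e. on $E(\mc S)$. Decreasing $\e_1$ once more, we obtain
\eqref{f3} and the bound on $E(\mc S)$.
\end{proof}

\subsection{A pointwise sparse bound}
We can now prove the central result of the paper.

\begin{theorem}\label{thm:main}
Let $u$ be a weak solution of \eqref{eq} in $U$, let $\mu>0$, and let $Q$ be a $\mu$-box with
$3Q\Subset U$. Put
\begin{equation}\label{laQ}
\la_Q:=\mu\bigl(1+e_\mu(Q)\bigr)^{1/\kappa}.
\end{equation}
Then there is a family $\mc F$, sparse in $Q$, such that
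\begin{equation}\label{main}
|\nabla u|^{p-1}\le C_*\la_Q^{p-1}+C_*\sum_{P\in\mc F}\ga(P)\chi_P\qquad\text{a.e. on }Q,
\end{equation}
where $C_*$ depends only on $n$, $N$ and $p$.
\end{theorem}

\begin{proof}
We begin by fixing the constants. Let $L:=H+2$, and take $\e_1$ and $C_1$ from
Lemma \ref{lem:fine}. Let $\e:=\min\{\e_1,\frac1{2C_1}\}$, and take $\eta_0$ and $C_0$ from
Lemma \ref{lem:coarse}. Set
$$
C_2:=C_1+2C_1^2,\qquad C_3:=\max\{C_0,C_1\},\qquad
\eta:=\min\Bigl\{\eta_0,\frac{\e}{2C_1},\frac1{C_2}\Bigr\}.
$$
Let $\Lambda>1$ be the number $T$ which Lemma \ref{lem:reshape} provides for
$$
T_0^\kappa=\eta^{-p'}\bigl((L+1)^p+(C_3\eta)^{p'}\bigr).
$$
All these constants depend only on $n$, $N$ and $p$.

The generations $\mc F_j$ will be defined recursively. Each box $P\in\mc F$ will come with a
\emph{height} $\la_P$, such that $P$ is a $\la_P$-box, and with a matrix $\xi_P$. Write
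$$
\widetilde\ga_P:=\la_P^{1-p}\ga(P),\qquad\Phi_P:=\av{\la_P^{-1}\nabla u-\xi_P}_{s,3P}.
$$
Let $b_P$ be the sum of $\widetilde\ga_{P'}$ over all boxes $P'\supsetneq P$ of earlier generations
which have the same height as $P$. We will ensure that
\begin{enumerate}
\item[(a)] $\av{\la_P^{-1}\nabla u-\xi_P}_{p,3P}\le1$;
\item[(b)] $b_P+\widetilde\ga_P\le\eta$;
\item[(c)] if $|\xi_P|\ge1$, then $\Phi_P\le\e$ and $|\xi_P|+2C_1\Phi_P\le H+1+C_2b_P$.
\end{enumerate}
These three conditions hold automatically if
\begin{equation}\label{fresh}
\xi_P=0,\qquad b_P=0,\qquad e_{\la_P}(P)\le\eta^{p'}.
\end{equation}

To start, apply Lemma \ref{lem:reshape} to $Q$ with $T_0^\kappa=\eta^{-p'}(1+e_\mu(Q))$. We obtain
a finite partition $\mc F_0$ of $Q$ into $\la_0$-boxes $P$, where $\la_0\lesssim\la_Q$ and
$e_{\la_0}(P)\le\eta^{p'}$. We give them the height $\la_0$ and the matrix $0$, so that
\eqref{fresh} holds.

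Now let $P\in\mc F_j$ satisfy (a)--(c). Rescale $P$ to the unit box by \eqref{scaling}, with
$\la=\la_P$. If $|\xi_P|<1$, then (a) and (b) allow us to apply Lemma \ref{lem:coarse}. If
$|\xi_P|\ge1$, then $|\xi_P|\le H+1+C_2\eta\le L$ by (b) and (c), and we apply
Lemma \ref{lem:fine} with $\xi=\xi_P$. Scaling back, we obtain in either case a family
$\mc S_P\subset\mc D(P)$ of disjoint boxes, together with matrices $\xi_R$. The boxes $R\in\mc S_P$
have total measure at most $\frac12|P|$ and satisfy $\ell(R)\le\frac14\ell(P)$. Moreover,
\begin{equation}\label{onEP}
|\nabla u|\le(L+1)\la_P\qquad\text{a.e. on }P\setminus\bigcup_{R\in\mc S_P}R.
\end{equation}
We claim that for $R\in\mc S_P$, with $\Phi_R:=\av{\la_P^{-1}\nabla u-\xi_R}_{s,3R}$,
\begin{gather}
\av{\la_P^{-1}\nabla u-\xi_R}_{p,3R}\le1,\qquad\Phi_R\le\e,\qquad\ga(R)\le C_3\ga(P),\label{ch1}\\
|\xi_R|+2C_1\Phi_R\le H+1+C_2(b_P+\widetilde\ga_P)\le L.\label{ch2}
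\end{gather}
If Lemma \ref{lem:coarse} was used, this is clear, because $s\le p$ and $2C_1\e\le1$. If
Lemma \ref{lem:fine} was used, then $\Phi_R\le\frac\e2+C_1\eta\le\e$ by \eqref{f2}, and the rest of
\eqref{ch1} is \eqref{f3} and \eqref{f4}. Furthermore, \eqref{f1} and \eqref{f2} give
$$
|\xi_R|+2C_1\Phi_R\le|\xi_P|+2C_1\Phi_P+C_2\widetilde\ga_P,
$$
so \eqref{ch2} follows from (c) and (b).

Call $P$ \emph{saturated} if
\begin{equation}\label{sat}
b_P+\widetilde\ga_P>\frac{\eta}{1+C_3}.
\end{equation}
If $P$ is not saturated, we put each $R\in\mc S_P$ into $\mc F_{j+1}$, with the height $\la_P$ and
the matrix $\xi_R$. Then $b_R=b_P+\widetilde\ga_P$, so (a) and (c) hold for $R$ by \eqref{ch1} and
\eqref{ch2}. Condition (b) holds because
$$
b_R+\widetilde\ga_R\le(1+C_3)(b_P+\widetilde\ga_P)\le\eta.
$$
If $P$ is saturated, we raise the height. By \eqref{ch1}, \eqref{ch2} and (b),
$$
e_{\la_P}(R)\le(L+1)^p+(C_3\eta)^{p'},\qquad R\in\mc S_P.
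$$
By the choice of $\Lambda$, each $R\in\mc S_P$ can be partitioned into $\Lambda\la_P$-boxes $S$ with
$e_{\Lambda\la_P}(S)\le\eta^{p'}$. We put these boxes into $\mc F_{j+1}$, with the height
$\Lambda\la_P$ and the matrix $0$. Since heights never decrease along a chain, $b_S=0$. Thus $S$
satisfies \eqref{fresh}, and the construction is complete.

In both cases $E_P=P\setminus\bigcup_{R\in\mc S_P}R$. It follows that $\mc F$ is sparse in $Q$. By
\eqref{Omega} and \eqref{onEP}, almost every $z\in Q$ lies in some $E_P$ and satisfies
$$|\nabla u(z)|\le(L+1)\la_P.$$
If $\la_P=\la_0$, this proves \eqref{main} at $z$. Otherwise, let $P'$ be the smallest box of
$\mc F$ which contains $P$ and has height $\la_P/\Lambda$. The height was raised at $P'$, so $P'$
is saturated. By \eqref{sat},
$$
\sum_{R\in\mc F}\ga(R)\chi_R(z)\ge\la_{P'}^{p-1}(b_{P'}+\widetilde\ga_{P'})
>\frac{\eta}{1+C_3}\Bigl(\frac{\la_P}{\Lambda}\Bigr)^{p-1}\gtrsim|\nabla u(z)|^{p-1},
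$$
and \eqref{main} follows.
\end{proof}

\begin{remark}
For a standard parabolic box, that is, for $\mu=1$, we have
$$
\la_Q^p=\bigl(1+\av{\nabla u}_{p,3Q}^p+\ga(Q)^{p'}\bigr)^{p/\kappa}.
$$
The exponent $p/\kappa$ is the scaling deficit of \cite{AM07}. It acts only on the natural energy,
whereas the sparse term in \eqref{main} is homogeneous of degree one in $F$.
\end{remark}

\begin{remark}
A lower bound on $p$ is necessary. For $F=0$, Theorem \ref{thm:main} says that $\nabla u$ is locally
bounded, while for $1<p<\frac{2n}{n+2}$ the homogeneous system has unbounded weak solutions; see
\cite{BDGL26}. We do not treat this range, in which additional assumptions on $u$ are needed, nor do
we consider estimates up to the boundary.
\end{remark}

\section{The Acerbi--Mingione theorem with the optimal growth in \texorpdfstring{$q$}{q}}\label{sec:Lq}
Let $M$ be the maximal operator over all boxes, and let $M_{p'}g:=M(|g|^{p'})^{1/p'}$. We have
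$M\le M^t\circ M^x$, where $M^t$ and $M^x$ are the Hardy--Littlewood maximal operators in time and
in space. Hence
\begin{equation}\label{strong}
\|M\|_{L^r\to L^r}\lesssim(r')^2,\qquad1<r<\infty.
\end{equation}
Given $Q$ and $\mc F$ as in Theorem \ref{thm:main}, define
$$
G_Q:=\bigl(|\nabla u|^{p-1}-C_*\la_Q^{p-1}\bigr)_+\chi_Q,\qquad
M_{\mc F}g:=\sup_{P\in\mc F}\av{g}_{1,P}\chi_P.
$$
For $P\in\mc F$ we have $\ga(P)\le M_{p'}(F\chi_{3Q})$ on $P$. Since the sets $E_P$ are disjoint,
\eqref{main} implies that for every measurable $g\ge0$,
\begin{equation}\label{dual}
\int G_Q\,g\le2C_*\sum_{P\in\mc F}\ga(P)\av{g}_{1,P}|E_P|
\le2C_*\int M_{p'}(F\chi_{3Q})\,M_{\mc F}g.
\end{equation}

\begin{theorem}\label{thm:Lq}
Let $p'<q<\infty$ and $C_q:=q\bigl(\frac q{q-p'}\bigr)^{2/p'}$. In the setting of
Theorem \ref{thm:main},
\begin{equation}\label{Lqloc}
\av{|\nabla u|^{p-1}}_{q,Q}\lesssim\la_Q^{p-1}+C_q\av{F}_{q,3Q}.
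\end{equation}
If $U=\R^{n+1}$, $\nabla u\in L^p(\R^{n+1})$ and $F\in L^{p'}(\R^{n+1})$, then
\begin{equation}\label{Lqglob}
\bigl\||\nabla u|^{p-1}\bigr\|_{L^q(\R^{n+1})}\lesssim C_q\|F\|_{L^q(\R^{n+1})}.
\end{equation}
In particular, both estimates hold with $q$ in place of $C_q$ when $q\ge2p'$.
\end{theorem}

\begin{proof}
The boxes of $\mc F$ are nested or disjoint, so Doob's inequality gives
$\|M_{\mc F}g\|_{L^{q'}}\le q\|g\|_{L^{q'}}$. By \eqref{dual}, duality and \eqref{strong} with
$r=q/p'$,
\begin{equation}\label{GQ}
\|G_Q\|_{L^q}\lesssim q\,\|M_{p'}(F\chi_{3Q})\|_{L^q}\lesssim C_q\|F\|_{L^q(3Q)}.
\end{equation}
This proves \eqref{Lqloc}.

For \eqref{Lqglob}, fix $\mu>0$ and let $Q$ run through $\mu$-boxes which increase to $\R^{n+1}$.
Then $e_\mu(Q)\to0$, so eventually $\la_Q\le2\mu$. Thus \eqref{GQ} and monotone convergence yield
$$
\bigl\|\bigl(|\nabla u|^{p-1}-C_*(2\mu)^{p-1}\bigr)_+\bigr\|_{L^q(\R^{n+1})}
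\lesssim C_q\|F\|_{L^q(\R^{n+1})}.
$$
It remains to let $\mu\to0$.
\end{proof}

\begin{remark}
Let $\beta>0$. A function $g$ on a box satisfies $\exp(c|g|^\beta)\in L^1$ for some $c>0$ if and
only if $\|g\|_{L^q}=O(q^{1/\beta})$. Hence \eqref{Lqloc} shows that $F\in\exp L^\beta$ locally implies
$|\nabla u|^{p-1}\in\exp L^{\beta/(\beta+1)}$ locally.
\end{remark}

\section{Exponential integrability}\label{sec:exp}
We turn to the endpoint. For a cube $J\subset\R^n$, let $\|f\|_{\BMO(J)}$ be the supremum of the
mean oscillations of $f$ over the subcubes of $J$.

\begin{theorem}\label{thm:exp}
Let $u$ be a weak solution of \eqref{eq} in $U$, and let $Q=J\times I$ be a $\mu$-box with
$3Q\Subset U$. Suppose that $\beta>0$ and
$$
\|F(\cdot,t)\|_{\BMO(3J)}\le\beta\qquad\text{for a.e. }t\in3I.
$$
Then there is a $c=c(n,N,p)>0$ such that, with $\la_Q$ as in \eqref{laQ},
\begin{equation}\label{tail}
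\bigl|\bigl\{z\in Q:|\nabla u(z)|^{p-1}>C_*\la_Q^{p-1}+\tau\bigr\}\bigr|\le2e^{-c\tau/\beta}|Q|,
\qquad\tau\ge0.
\end{equation}
In particular, $\exp\bigl(\frac{c}{2\beta}|\nabla u|^{p-1}\bigr)$ is integrable on $Q$.
\end{theorem}

No regularity of $F$ in time is assumed here. Since every point of $U$ lies in the interior of such
a box $Q$, the theorem implies \eqref{introexp}.

\begin{proof}
Let $\mc F$ be the family of Theorem \ref{thm:main}, and let $P=J'\times I'\in\mc F$. Take for
$F_0(t)$ the mean of $F(\cdot,t)$ over $3J'$. The John--Nirenberg inequality, applied for each fixed
$t$, gives $\ga(P)\lesssim\beta$. A point of $Q\setminus\Omega_j$ belongs to at most $j$ boxes of
$\mc F$. Hence, by \eqref{main}, there is a $C=C(n,N,p)$ such that
$$
|\nabla u|^{p-1}\le C_*\la_Q^{p-1}+Cj\beta\qquad\text{a.e. on }Q\setminus\Omega_j.
$$
Choose $j:=\lfloor\tau/(C\beta)\rfloor$. By \eqref{Omega}, the set in \eqref{tail} has measure at most
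$2^{-j}|Q|\le2\cdot2^{-\tau/(C\beta)}|Q|$, which is the claim with $c=\frac{\log2}{C}$.
\end{proof}

\begin{remark}
Suppose, more generally, that $\|F(\cdot,t)\|_{\BMO(J')}\le\omega(\ell(J'))$ for a.e. $t\in3I$ and all
cubes $J'\subset3J$ of side length $\ell(J')$, where $\omega$ is nondecreasing. Since
$\ell(P)\le2^{-i}\ell(Q)$ for $P\in\mc F_i$, the same proof shows that
$$
|\nabla u|^{p-1}\lesssim\la_Q^{p-1}+\sum_{i=0}^{j-1}\omega\bigl(3\cdot2^{-i}\ell(Q)\bigr)
$$
on $Q$, outside a set of measure at most $2^{-j}|Q|$. If $\omega(0+)=0$, the sum is $o(j)$, and so
$\exp(a|\nabla u|^{p-1})$ is integrable on $Q$ for every $a>0$. If $\omega$ satisfies the Dini
condition, then $\nabla u$ is bounded on $Q$.
\end{remark}

\subsection{Sharpness}
Theorems \ref{thm:Lq} and \ref{thm:exp} are optimal for all $n$ and $p$ under consideration. This is
already visible for scalar stationary solutions with bounded data.

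\begin{example}
Let $N=1$ and $U=\{|x|<1/e\}\times\R$. Put $\rho(x):=\log\frac1{|x|}$ and
$u(x,t):=x_1\rho(x)^{1/(p-1)}$. With $\mathbf e_1$ denoting the first coordinate vector,
$$
\nabla u=\rho^{1/(p-1)}\Bigl(\mathbf e_1-\frac{x_1x}{(p-1)\rho|x|^2}\Bigr),
\qquad\text{so that}\qquad A(\nabla u)=\rho\,\mathbf e_1+O(1).
$$
The vector field
$$W:=\bigl(\partial_2(x_2\rho),-\partial_1(x_2\rho),0,\dots,0\bigr)$$
is divergence free, and also $W=\rho\,\mathbf e_1+O(1)$. Therefore $u$ is a weak solution of
\eqref{eq} with the bounded datum $F:=A(\nabla u)-W$, and
$$|\nabla u|^{p-1}=\log\tfrac1{|x|}+O(1).$$

Let $Q$ be a box centred at the origin with $3Q\Subset U$. Then $\exp(n|\nabla u|^{p-1})$ is not
integrable on $Q$. In particular, the power $p-1$ in Theorem \ref{thm:exp} cannot be increased,
whatever the constant in the exponential. Moreover, integrating over $|x|<e^{-q}$ shows that
$\av{|\nabla u|^{p-1}}_{q,Q}\ge\frac12e^{-n}q$ for all large $q$. Hence $C_q$ cannot be replaced by
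$o(q)$ in \eqref{Lqloc}.
\end{example}

\section{An application to mixed norms}\label{sec:mixed}
Since \eqref{main} holds pointwise, it also controls norms which are not determined by the
distribution function. We record one instance. Write $L^r_tL^q_x:=L^r(\R;L^q(\R^n))$.

\begin{theorem}
Let $p'<q,r<\infty$. In the setting of Theorem \ref{thm:main},
$$
\bigl\||\nabla u|^{p-1}\chi_Q\bigr\|_{L^r_tL^q_x}\lesssim_{q,r}
\la_Q^{p-1}\|\chi_Q\|_{L^r_tL^q_x}+\|F\chi_{3Q}\|_{L^r_tL^q_x}.
$$
If $U=\R^{n+1}$, $\nabla u\in L^p(\R^{n+1})$ and $F\in L^{p'}(\R^{n+1})$, then
$$\bigl\||\nabla u|^{p-1}\bigr\|_{L^r_tL^q_x}\lesssim_{q,r}\|F\|_{L^r_tL^q_x}.$$
\end{theorem}

\begin{proof}
For $1<a,b<\infty$, the operator $M^x$ is bounded on $L^a_tL^b_x$ by the Hardy--Littlewood theorem,
and $M^t$ is bounded there by the vector-valued inequality of Fefferman and Stein \cite{FS71}. Hence so
is $M$. It follows that $M_{p'}$ is bounded on $L^r_tL^q_x$ and that $M_{\mc F}\le M$ is bounded on
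$L^{r'}_tL^{q'}_x$. By \eqref{dual} and duality,
$$\|G_Q\|_{L^r_tL^q_x}\lesssim_{q,r}\|F\chi_{3Q}\|_{L^r_tL^q_x}.$$
This is the local estimate. The global one follows from it as in the proof of Theorem \ref{thm:Lq}.
\end{proof}

\end{document}
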